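\documentclass[twoside,12pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage{natbib}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ddr}{\mathrm{d}}
\newcommand{\ba}{\bar{\alpha}}
\newcommand{\wto}{\stackrel{w}{\longrightarrow}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A sharp Berry--Esseen theorem for the Ewens--Pitman model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K_n$ count the blocks of an Ewens--Pitman random partition of $\{1,\ldots,n\}$, with parameters $\alpha\in[0,1)$ and $\theta>-\alpha$. Contardi, Dolera and Favaro proved that $K_n$ is asymptotically Gaussian when $\theta=\lambda n$, and for $\alpha\in(0,1)$ Ribeiro obtained the rate $n^{-1/5+\varepsilon}$. We determine the Kolmogorov distance between $K_n$ and the Gaussian law, up to absolute constants, for all values of $n\geq2$, $\alpha$ and $\theta$. It is of order
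\[
\min\Big\{1,\ \frac{1}{\sqrt{\operatorname{Var}(K_n)}}+|2-3\alpha|\sqrt{\delta}+\delta\Big\},\qquad \delta=\frac{\alpha}{(1-\alpha)(\theta+\alpha)},
\]
and no other centering or scaling improves this order. Hence a central limit theorem holds if and only if $\operatorname{Var}(K_n)\to+\infty$ and $\delta\to0$, and convergence can be exceptionally fast at $\alpha=2/3$. For $\theta=\lambda n$ the rate is $n^{-1/2}$, and we compute the exact constant. The proof rests on a bound for all the cumulants of $K_n$, uniform in the parameters, which also leads to an Edgeworth expansion and a local limit theorem.
\end{abstract}

\section{Introduction}

The Ewens--Pitman model \citep{Pit95} is a two-parameter family of laws for a random partition of $\{1,\ldots,n\}$. Write $[x]_{(n,a)}=\prod_{0\le i\le n-1}(x+ia)$ and $[x]_{(n)}=[x]_{(n,1)}$. For $\alpha\in[0,1)$ and $\theta>-\alpha$, the number $K_n$ of blocks and the vector $\mathbf N_n$ of their sizes, listed in random order, satisfy
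\[
P[K_n=k,\mathbf N_n=(n_1,\ldots,n_k)]=\frac1{k!}\binom{n}{n_1,\ldots,n_k}\frac{[\theta+\alpha]_{(k-1,\alpha)}}{[\theta+1]_{(n-1)}}\prod_{i=1}^k[1-\alpha]_{(n_i-1)}.
\]
The case $\alpha=0$ is the sampling formula of \citet{Ewe72}. We refer to \citet[Chapter 3]{Pit06} for background.

If the parameters are fixed and $n\to+\infty$, then $K_n$ is asymptotically Gaussian only for $\alpha=0$. For $\alpha\in(0,1)$, \citet[Theorem 3.8]{Pit06} shows that $n^{-\alpha}K_n$ converges, almost surely and in every $L^p$, to a positive random variable $S_{\alpha,\theta}$ of Mittag-Leffler type, with
\begin{equation}\label{eq:ML}
\E[S_{\alpha,\theta}^r]=\frac{\Gamma(\theta+1)\,\Gamma(\theta/\alpha+1+r)}{\Gamma(\theta/\alpha+1)\,\Gamma(\theta+1+\alpha r)},\qquad \operatorname{Re}(r)>-1-\frac\theta\alpha.
\end{equation}
Gaussian behaviour returns if $\theta$ grows with $n$. For $\theta=\lambda n$ with $\lambda>0$, set $\beta=1+1/\lambda$, $e_k=1-\alpha+\alpha\beta^{-k}$, and
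\[
\mathfrak m_{\alpha,\lambda}=\frac\lambda\alpha(\beta^\alpha-1),\qquad \mathfrak s^2_{\alpha,\lambda}=\frac\lambda\alpha\big(\beta^{2\alpha}e_1-\beta^\alpha\big),
\]
extended by continuity to $\alpha=0$. \citet[Theorem 1.2]{CDF24} proved that $\E[K_n]=n\mathfrak m_{\alpha,\lambda}+O(1)$, that $\operatorname{Var}(K_n)=n\mathfrak s^2_{\alpha,\lambda}+O(1)$, and the central limit theorem (CLT)
\begin{equation}\label{eq:CDF}
\frac{K_n-n\mathfrak m_{\alpha,\lambda}}{\sqrt n\,\mathfrak s_{\alpha,\lambda}}\wto\mathcal N(0,1),
\end{equation}
where $\wto$ is weak convergence. They gave the rate $n^{-1/8}\log n$ for $\alpha=0$. \citet[Theorem 2]{Rib25} obtained $n^{-1/2}$ for $\alpha=0$, and $n^{-1/5+\varepsilon}$ for $\alpha\in(0,1)$.

\subsection{Our contributions}

We assume no relation among $n$, $\alpha$ and $\theta$, and we find the exact order of the error in the Gaussian approximation of $K_n$. Let $n\ge2$. Denote by $\mu_n$ and $\sigma_n^2$ the mean and the variance of $K_n$, by $\kappa_{r,n}$ its $r$-th cumulant, and set $\gamma_{r,n}=\kappa_{r,n}/\sigma_n^r$. The variance is explicit: by \eqref{eq:var} below,
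\[
\sigma_n^2=\sum_{j=1}^{n-1}p_j(1-p_j)\prod_{i=j+1}^{n-1}\Big(1+\frac{2\alpha}{\theta+i}\Big),\qquad p_j=\frac{[\theta+\alpha]_{(j)}}{[\theta+1]_{(j)}}.
\]
With $\Phi$ and $\phi$ the standard Gaussian distribution function and density, define
\[
D_n=\sup_{x\in\R}\big|P[K_n\le\mu_n+\sigma_nx]-\Phi(x)\big|,\qquad
D_n^*=\inf_{u\in\R,\,s>0}\ \sup_{x\in\R}\big|P[K_n\le u+sx]-\Phi(x)\big|.
\]

\begin{thm}\label{thm:main}
For $n\ge2$, $\alpha\in[0,1)$ and $\theta>-\alpha$, set
\[
\delta=\frac{\alpha}{(1-\alpha)(\theta+\alpha)},\qquad
\Delta_n=\min\Big\{1,\ \frac1{\sigma_n}+|2-3\alpha|\sqrt\delta+\delta\Big\},\qquad
\ell_n=\frac1{\sigma_n}+\sqrt\delta.
\]
There are absolute constants $c,C,\ell_0>0$ for which the following statements hold.
\begin{itemize}
\item[i)] For all $n$, $\alpha$ and $\theta$,
\begin{equation}\label{eq:main}
c\,\Delta_n\le D_n^*\le D_n\le C\,\Delta_n.
\end{equation}
\item[ii)] Along any sequence of triples $(n,\alpha,\theta)$, there exist a centering and a scaling under which $K_n$ converges weakly to $\mathcal N(0,1)$ if and only if $\sigma_n\to+\infty$ and $\delta\to0$. In this case $(K_n-\mu_n)/\sigma_n\wto\mathcal N(0,1)$.
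\item[iii)] If $\ell_n\le\ell_0$, then
\begin{equation}\label{eq:exact}
\Big|D_n-\frac1{\sqrt{2\pi}}\Big(\frac1{2\sigma_n}+\frac{|\gamma_{3,n}|}6\Big)\Big|\le C\ell_n^2
\end{equation}
and, with $x_k=(k-\mu_n)/\sigma_n$,
\begin{equation}\label{eq:llt}
\sup_{k\in\Z}\Big|\sigma_nP[K_n=k]-\phi(x_k)\Big(1+\frac{\gamma_{3,n}}6(x_k^3-3x_k)\Big)\Big|\le C\ell_n^2.
\end{equation}
\end{itemize}
\end{thm}

The term $1/\sigma_n$ in $\Delta_n$ is due to $K_n$ being integer valued. The other two terms come from the skewness and the kurtosis of $S_{\alpha,\theta}$. To first order in $\delta$ the skewness is $(2-3\alpha)\sqrt\delta$, so it changes sign at $\alpha=2/3$, where the kurtosis takes over.

In the regime of \eqref{eq:CDF}, Theorem \ref{thm:main} gives the optimal rate together with its constant.

\begin{cor}\label{cor:linear}
Fix $\alpha\in[0,1)$ and $\lambda>0$, let $\theta=\lambda n$, and let $G_n$ be the distribution function of the random variable in \eqref{eq:CDF}. Set
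\[
\mathfrak b=\frac{(1-\alpha)\beta^\alpha}{2(1+\lambda)},\qquad
\mathfrak t=\begin{cases}\frac\lambda\alpha\big[\beta^{3\alpha}(3e_1^2-e_2)-3\beta^{2\alpha}e_1+\beta^\alpha\big]&\text{for }\alpha\in(0,1),\\[0.2cm]
\lambda\big[\log\beta-2+3\beta^{-1}-\beta^{-2}\big]&\text{for }\alpha=0.\end{cases}
\]
Then, as $n\to+\infty$,
\[
\|G_n-\Phi\|_\infty=\frac1{\sqrt n\,\mathfrak s_{\alpha,\lambda}}\ \max_{x\in\R}\ \phi(x)\bigg\{\frac12+\Big|\mathfrak b+\frac{\mathfrak t\,(x^2-1)}{6\,\mathfrak s^2_{\alpha,\lambda}}\Big|\bigg\}+O\Big(\frac1n\Big).
\]
\end{cor}

The second corollary covers every growth rate of $\theta$ for a fixed $\alpha$.

\begin{cor}\label{cor:fixed}
Fix $\alpha\in(0,1)$. Then $K_n$ is asymptotically Gaussian if and only if $\theta\to+\infty$ and $\theta/n^2\to0$. For all $n\ge2$ and $\theta\ge1$, up to constants that depend only on $\alpha$, the distance $D_n$ is of order
\[
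\begin{cases}\min\{1,\ \theta^{-1/2}+\theta^{1/2}n^{-1}\}&\text{for }\alpha\ne2/3,\\[0.15cm]
\min\{1,\ \theta^{-1}+\theta^{1/6}n^{-2/3}+\theta^{1/2}n^{-1}\}&\text{for }\alpha=2/3.\end{cases}
\]
\end{cor}

Thus for $\alpha\ne2/3$ the fastest possible rate is $n^{-1/2}$, attained when $\theta$ is of order $n$. For $\alpha=2/3$ it is $n^{-4/7}$, attained when $\theta$ is of order $n^{4/7}$.

\subsection{Related work}

The closest results are those of \citet{CDF24} and \citet{Rib25} recalled above. In the same regime $\theta=\lambda n$, \citet{BCDF26} extended \eqref{eq:CDF} to a joint CLT with the numbers of blocks of given sizes. For $\alpha=0$, $K_n$ is a sum of independent Bernoulli variables, and \eqref{eq:main} follows from the classical Berry--Esseen theorem. For that case see \citet{Fen07} and \citet{Tsu17,Tsu19} when $\theta$ grows, and \citet{KMS16} for Edgeworth expansions.

For $\alpha\in(0,1)$, \citet{Tsu20} studied the moments of $K_n$ when $\theta\to+\infty$ and $\theta/n\to0$, and asked for the limit law; see Remark \ref{rem:tsu}. The process $(K_n)$ is a triangular P\'olya urn. Functional limit theorems for urns with a fixed replacement rule and a growing initial composition are due to \citet{Dea22}. With fixed parameters, the convergence to $S_{\alpha,\theta}$ has been refined by \citet{DF20} and \citet{BF24}.

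Several of our tools are borrowed. The martingale $M_j$ of Section \ref{sec:prelim} is standard, and is used by \citet{BF24} and \citet{Rib25}. The norms on shrinking discs are those of the method of majorants in the Cauchy--Kovalevskaya theorem. Deducing Gaussian approximations from cumulant bounds is the method of \citet{SS91}. The lattice Edgeworth expansion, and the form of the leading term in \eqref{eq:exact}, go back to \citet{Ess45,Ess56} for sums of independent variables.

\subsection{Organization of the paper}

Section \ref{sec:upper} proves the upper bound in \eqref{eq:main} and part iii) of Theorem \ref{thm:main}, with two technical propositions proved in Appendices \ref{app:A} and \ref{app:B}. Section \ref{sec:lower} proves the lower bound and part ii). The corollaries are proved in Section \ref{sec:cor}, and Section \ref{sec:disc} lists some open questions.

In Sections \ref{sec:upper} and \ref{sec:lower} and in the appendices, $c$ and $C$ are positive absolute constants that may change from line to line. The constants implied by $O(\cdot)$ and $\asymp$ are also absolute. The constant $\ell_0\le1/4$ is decreased a finite number of times.

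\section{Proof of Theorem \ref{thm:main}: upper bound and expansions}\label{sec:upper}

After some preliminaries, we proceed in four steps: i) we bound all the cumulants of $K_n$ (Section \ref{sec:cum}); ii) we estimate the cumulants of order at most four (Section \ref{sec:low}); iii) we derive an Edgeworth expansion (Section \ref{sec:edge}); iv) we deduce the stated bounds (Section \ref{sec:concl}).

\subsection{Preliminaries}\label{sec:prelim}

Fix $\alpha$ and $\theta$. By the Chinese restaurant construction \citep[Section 3.2]{Pit06}, $(K_j)_{j\ge1}$ can be realized as a Markov chain, with natural filtration $(\mathcal F_j)$, such that $K_1=1$ and, given $\mathcal F_j$, the increment $K_{j+1}-K_j$ is a Bernoulli variable with parameter
\[
P_j=\frac{\theta+\alpha K_j}{\theta+j}.
\]
Set
\[
\ba=1-\alpha,\qquad a_j=\frac\alpha{\theta+j},\qquad b_j=\prod_{i=1}^{j-1}(1+a_i),\qquad L_n=\frac{b_n}{\sigma_n}.
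\]
Since $K_j\le j$ and $\alpha<1$,
\begin{equation}\label{eq:elem}
1-P_j\ge\frac{\ba\,j}{\theta+j},\qquad b_j\le\frac{\theta+j}{\theta+1}.
\end{equation}
For $i\ge2$ we have $a_i/(1+a_i)\le1/i$. As $\prod_{i\ge2}(1-i^{-2})=1/2$, it follows that
\begin{equation}\label{eq:prod}
\frac12\le\prod_{i\in I}\frac{1+2a_i}{(1+a_i)^2}\le1\qquad\text{for every }I\subseteq\{2,3,\ldots\}.
\end{equation}

We also consider the chain started at a time $m\ge1$ from a state $K_m=k\in\{1,\ldots,m\}$. Quantities that refer to this chain carry a tilde. Thus $\tilde\E$ is the expectation, $\tilde\mu_j$, $\tilde\sigma_j^2$ and $\tilde\kappa_{r,j}$ are the mean, the variance and the cumulants of $K_j$, and
\[
\tilde p_j=\tilde\E[P_j],\qquad\tilde b_j=b_j/b_m\qquad(j\ge m).
\]
For $m=1$ the tildes are dropped. Because $P_j=\tilde p_j+a_j(K_j-\tilde\mu_j)$,
\begin{equation}\label{eq:var}
(\theta+j+1)\tilde p_{j+1}=(1+a_j)(\theta+j)\tilde p_j,\qquad
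\tilde\sigma_{j+1}^2=(1+2a_j)\tilde\sigma_j^2+\tilde p_j(1-\tilde p_j).
\end{equation}

When $\alpha>0$ we further set
\[
A=1+\frac\theta\alpha,\qquad X_j=K_j+A-1,\qquad M_j=\frac{X_j}{b_j}.
\]
Then $X_j>0$, $P_j=a_jX_j$ and $1/\delta=\ba A$. Moreover $a_j\le1/A\le\delta$. For every integer $r\ge1$,
\begin{equation}\label{eq:rising}
\E\big[[X_{j+1}]_{(r)}\,\big|\,\mathcal F_j\big]=(1+ra_j)[X_j]_{(r)}.
\end{equation}
In particular $(M_j)$ is a martingale with mean $A$, and $p_j=Aa_jb_j$. Since $j^{-\alpha}b_j$ has a positive finite limit, $M_j$ converges almost surely and in every $L^p$ to $M_\infty=A\,S_{\alpha,\theta}/\E[S_{\alpha,\theta}]$.

Finally, for a power series $f(t)=\sum_{k\ge0}f_kt^k$ and $\rho\ge0$, let $\|f\|_\rho=\sum_k|f_k|\rho^k$. This norm is submultiplicative. For $h\ge0$, a comparison of coefficients gives
\begin{equation}\label{eq:shrink}
\|f\|_\rho+h\|tf'\|_\rho\le\|f\|_{(1+h)\rho},\qquad\|f\|_\rho+h\|f'\|_\rho\le\|f\|_{\rho+h}.
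\end{equation}

\subsection{A bound for all the cumulants}\label{sec:cum}

\begin{prp}\label{prp:cum}
For all $\alpha\in[0,1)$, $\theta>-\alpha$ and $1\le k\le m\le n$,
\[
\sum_{r\ge3}\frac{|\tilde\kappa_{r,n}|}{(r-1)!\,(22\,\tilde b_n)^{r-2}}\le\frac{\tilde\sigma_n^2}2.
\]
\end{prp}

\begin{proof}
We first show that
\begin{equation}\label{eq:apriori}
a_j\tilde\sigma_j^2\le\tilde b_j\qquad(j\ge m).
\end{equation}
Let $y_j=(\theta+j)\tilde p_j$. The inequality $\alpha\tilde\sigma_j^2\le y_j(\tilde b_j-1)$ holds for $j=m$. If it holds for $j$, then \eqref{eq:var} and $\alpha\tilde p_j=a_jy_j$ give
\[
\alpha\tilde\sigma_{j+1}^2\le y_j\big[(1+2a_j)\tilde b_j-(1+a_j)\big]\le y_{j+1}(\tilde b_{j+1}-1).
\]
So it holds for all $j\ge m$, and division by $\theta+j$ yields \eqref{eq:apriori}.

Next, consider the power series $\Lambda_j(t)=\log\tilde\E[e^{tK_j}]$ and
\[
v_j(t)=\frac{\Lambda_j'(t)-\Lambda_j'(0)}t=\sum_{r\ge2}\frac{\tilde\kappa_{r,j}}{(r-1)!}t^{r-2},\qquad q_j(t)=\tilde p_j+a_jt\,v_j(t).
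\]
From $\tilde\E[e^{tK_{j+1}}]=\tilde\E[e^{tK_j}(1+(e^t-1)P_j)]$ we get
\begin{equation}\label{eq:cgf}
\Lambda_{j+1}(t)=\Lambda_j(t)+\log\big(1+(e^t-1)q_j(t)\big).
\end{equation}
Differentiating,
\[
\Lambda_{j+1}'=\Lambda_j'+q_j+\frac{(e^t-1)\,[q_j(1-q_j)+q_j']}{1+(e^t-1)q_j}.
\]
Subtract the value at $t=0$ and divide by $t$ to obtain
\begin{equation}\label{eq:v}
v_{j+1}=(1+a_j)v_j+g_j\big[q_j(1-q_j)+a_j(v_j+tv_j')\big],\qquad g_j=\frac{(e^t-1)/t}{1+(e^t-1)q_j}.
\end{equation}
Define $\rho_j=1/(22\tilde b_j-2)$. Then $\rho_m=1/20$, $\rho_j\le1/(20\tilde b_j)$, and
\begin{equation}\label{eq:radii}
\rho_j/\rho_{j+1}=1+a_j+2a_j\rho_j\ge1+a_j(1+2\rho_{j+1}).
\end{equation}
We prove by induction that
\begin{equation}\label{eq:ind}
\|v_j\|_{\rho_j}\le1.1\,e^{4(\rho_m-\rho_j)}\,\tilde\sigma_j^2\qquad(j\ge m).
\end{equation}
The right-hand side is at most $3\tilde\sigma_j^2/2$. Since $v_j(0)=\tilde\sigma_j^2$ and $\rho_j\ge1/(22\tilde b_j)$, the proposition follows from \eqref{eq:ind}.

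For $j=m$ we have $v_m=0$. Assume \eqref{eq:ind} for some $j$, and write $V=\|v_j\|_{\rho_j}$, $\rho=\rho_{j+1}$, $a=a_j$ and $p=\tilde p_j$. By \eqref{eq:apriori}, $a\rho V\le0.1$. Hence $\|q_j\|_\rho\le1.1$ and
\[
\|g_j\|_\rho\le\frac{(e^\rho-1)/\rho}{1-1.1(e^\rho-1)}\le1+2\rho\le1.1.
\]
The second inequality holds because the fraction is convex in $\rho\in[0,1/20]$, equals $1$ at $0$, and is less than $1.09$ at $1/20$. Also $q_j(1-q_j)=p(1-p)+(1-2p)atv_j-a^2t^2v_j^2$, so
\[
\|q_j(1-q_j)\|_\rho\le p(1-p)+1.1\,a\rho V.
\]
By \eqref{eq:shrink} and \eqref{eq:radii}, $\|v_j\|_\rho+a(1+2\rho)\|tv_j'\|_\rho\le V$. Therefore \eqref{eq:v} gives
\begin{align*}
\|v_{j+1}\|_\rho&\le(1+2a+2a\rho)\|v_j\|_\rho+a(1+2\rho)\|tv_j'\|_\rho+1.21\,a\rho V+1.1\,p(1-p)\\
&\le(1+2a)\,e^{4a\rho}\,V+1.1\,p(1-p).
\end{align*}
By \eqref{eq:radii}, $a\rho\le\rho_j-\rho_{j+1}$. Together with \eqref{eq:var}, this proves \eqref{eq:ind} for $j+1$.
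\end{proof}

By Proposition \ref{prp:cum} and the identity theorem, for complex $t$ with $|t|\le1/(22\tilde b_n)$,
\begin{equation}\label{eq:Z}
\tilde\E\big[e^{t(K_n-\tilde\mu_n)}\big]=\exp\Big\{\frac{\tilde\sigma_n^2t^2}2+Z(t)\Big\},\qquad
|Z(t)|\le\frac{11}3\tilde b_n\tilde\sigma_n^2|t|^3\le\frac{\tilde\sigma_n^2|t|^2}6,
\end{equation}
where $Z(t)=\sum_{r\ge3}\tilde\kappa_{r,n}t^r/r!$.

\begin{remark}\label{rem:bern}
Esseen's smoothing inequality \citep[Chapter V, Theorem 2]{Pet75} and \eqref{eq:Z} already give $D_n\le Cb_n/\sigma_n$. For $\theta=\lambda n$ we have $b_n\le1+1/\lambda$, so this bound is of order $n^{-1/2}$. Chernoff's bound and \eqref{eq:Z} give, for all values of the parameters and all $x>0$,
\[
P[|K_n-\mu_n|\ge x]\le2\exp\Big\{-\min\Big(\frac{3x^2}{8\sigma_n^2},\frac x{44\,b_n}\Big)\Big\}.
\]
For $\theta=\lambda n$ this recovers the strong law of large numbers of \citet{CDF24}.
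\end{remark}

\subsection{The cumulants of order at most four}\label{sec:low}

The next proposition is proved in Appendix \ref{app:A}.

\begin{prp}\label{prp:low}
If $\alpha>0$ and $\delta\le1/2$, then
\begin{align*}
\delta\,\sigma_n^2/b_n^2&=1+O(\delta+b_n^{-1/2}),\\
\delta\,\kappa_{3,n}/b_n^3&=2-3\alpha+O(\delta+b_n^{-1}),\\
\delta\,\kappa_{4,n}/b_n^4&=(2-4\alpha)(3-4\alpha)+O(\delta+b_n^{-1}).
\end{align*}
\end{prp}

For $\ell_n\le1/4$ the minimum in the definition of $\Delta_n$ is its second argument, and
\begin{equation}\label{eq:ellDelta}
\ell_n^2/2\le\Delta_n\le3\ell_n.
\end{equation}

\begin{lem}\label{lem:equiv}
If $\ell_n\le\ell_0$, then $L_n\asymp\ell_n$ and $\Delta_n\asymp\sigma_n^{-1}+|\gamma_{3,n}|+|\gamma_{4,n}|$.
\end{lem}

\begin{proof}
Proposition \ref{prp:cum} gives $|\gamma_{3,n}|\le CL_n$ and $|\gamma_{4,n}|\le CL_n^2$. Proposition \ref{prp:low} gives $\sqrt\delta\le CL_n$, which is trivially true also for $\alpha=0$. Choose an absolute constant $b_*>1$, and $\ell_0$, such that $\delta\sigma_n^2/b_n^2\in[1/2,2]$ whenever $b_n>b_*$.

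If $b_n\le b_*$, then all four quantities in the statement are of order $1/\sigma_n$. If $b_n>b_*$, then $L_n\asymp\sqrt\delta$ and $\sqrt\delta/b_n\asymp1/\sigma_n$, so $L_n\asymp\ell_n$. In this case Proposition \ref{prp:low} gives
\begin{align*}
|\gamma_{3,n}|&\asymp\big|(2-3\alpha)\sqrt\delta+O(\delta^{3/2}+\sigma_n^{-1})\big|,\\
|\gamma_{4,n}|&\asymp\big|(2-4\alpha)(3-4\alpha)\delta+O(\delta^{3/2}+\sigma_n^{-1})\big|.
\end{align*}
The two polynomials in $\alpha$ have no common zero, and $\delta\le\sqrt\delta$. Hence
\[
\sigma_n^{-1}+\delta^{3/2}+|\gamma_{3,n}|+|\gamma_{4,n}|\asymp\Delta_n.
\]
Since $\delta^{3/2}\le\ell_0\Delta_n$, the term $\delta^{3/2}$ can be dropped if $\ell_0$ is small enough.
\end{proof}

\subsection{An Edgeworth expansion}\label{sec:edge}

Let $\chi_n$ be the characteristic function of $(K_n-\mu_n)/\sigma_n$. Identity \eqref{eq:Z} controls $\chi_n(\xi)$ for $|\xi|\le\xi_0:=1/(22L_n)$. The remaining frequencies are handled by the following proposition, proved in Appendix \ref{app:B}.

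\begin{prp}\label{prp:high}
If $\ell_n\le\ell_0$, then $\displaystyle\int_{\xi_0\le|\xi|\le\pi\sigma_n}|\chi_n(\xi)|\,\ddr\xi\le C\ell_n^3$.
\end{prp}

Let $H_r$ be the monic Hermite polynomials, so that $H_2(x)=x^2-1$ and $H_3(x)=x^3-3x$. Define
\[
\Psi_n(x)=\Phi(x)-\phi(x)\Big[\frac{\gamma_{3,n}}6H_2(x)+\frac{\gamma_{4,n}}{24}H_3(x)+\frac{\gamma_{3,n}^2}{72}H_5(x)\Big].
\]

\begin{prp}\label{prp:edge}
If $\ell_n\le\ell_0$, then, uniformly in $k\in\Z$,
\begin{align}
\sigma_nP[K_n=k]&=\Psi_n'\Big(\frac{k-\mu_n}{\sigma_n}\Big)+O(\ell_n^3),\label{eq:edge1}\\
P[K_n\le k]&=\Psi_n\Big(\frac{k+1/2-\mu_n}{\sigma_n}\Big)+O(\ell_n^3+\sigma_n^{-2}).\label{eq:edge2}
\end{align}
\end{prp}

\begin{proof}
Put $z_r=\gamma_{r,n}(i\xi)^r/r!$. The Fourier transform of $\Psi_n'$ is
\[
\psi_n(\xi)=e^{-\xi^2/2}\big(1+z_3+z_4+z_3^2/2\big).
\]
For $|\xi|\le\xi_0$, \eqref{eq:Z} gives $\chi_n(\xi)=e^{-\xi^2/2+Z}$ with $Z=\sum_{r\ge3}z_r$ and $|Z|\le\xi^2/6$. By Proposition \ref{prp:cum},
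\[
|z_3|+|Z|\le CL_n|\xi|^3,\qquad|Z-z_3|\le CL_n^2\xi^4,\qquad|Z-z_3-z_4|\le CL_n^3|\xi|^5.
\]
Using $|e^Z-1-Z-Z^2/2|\le|Z|^3e^{|Z|}$ we find
\[
|\chi_n(\xi)-\psi_n(\xi)|\le CL_n^3\big(|\xi|^5+|\xi|^9\big)e^{-\xi^2/3}\qquad(|\xi|\le\xi_0).
\]
By Lemma \ref{lem:equiv}, $L_n\asymp\ell_n$ and $\xi_0\asymp1/\ell_n$, so the integral of $|\psi_n|$ over $|\xi|\ge\xi_0$ is $O(\ell_n^3)$. With Proposition \ref{prp:high}, this shows that
\begin{equation}\label{eq:L1}
\int_{|\xi|\le\pi\sigma_n}|\chi_n-\psi_n|\Big(1+\frac1{|\xi|}\Big)\ddr\xi+\int_{|\xi|>\pi\sigma_n}|\psi_n|\,\ddr\xi\le C\ell_n^3.
\end{equation}
Fourier inversion now gives \eqref{eq:edge1}.

For \eqref{eq:edge2}, let $x=(k+1/2-\mu_n)/\sigma_n$. For every $y\in\Z+1/2$, the Dirichlet kernel satisfies $\int_{-\pi}^\pi\sin(ty)/\sin(t/2)\,\ddr t=2\pi\operatorname{sgn}(y)$. Taking $y=K_n-k-1/2$ gives the first of the formulas
\begin{align*}
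P[K_n\le k]&=\frac12-\frac1{2\pi}\int_{|\xi|\le\pi\sigma_n}\frac{\operatorname{Im}(e^{-i\xi x}\chi_n(\xi))}{2\sigma_n\sin(\xi/(2\sigma_n))}\,\ddr\xi,\\
\Psi_n(x)&=\frac12-\frac1{2\pi}\int_\R\frac{\operatorname{Im}(e^{-i\xi x}\psi_n(\xi))}\xi\,\ddr\xi,
\end{align*}
and the second is the usual inversion formula. On $|\xi|\le\pi\sigma_n$, the kernel $[2\sigma_n\sin(\xi/(2\sigma_n))]^{-1}$ is $O(1/|\xi|)$, and it differs from $1/\xi$ by $O(|\xi|/\sigma_n^2)$. Hence \eqref{eq:edge2} follows from \eqref{eq:L1} and $\int|\xi\psi_n(\xi)|\ddr\xi\le C$.
\end{proof}

\subsection{The bounds \eqref{eq:exact} and \eqref{eq:llt}, and the upper bound in \eqref{eq:main}}\label{sec:concl}

Assume $\ell_n\le\ell_0$. Since $|\gamma_{3,n}|\le C\ell_n$ and $|\gamma_{4,n}|\le C\ell_n^2$, \eqref{eq:llt} follows from \eqref{eq:edge1}.

Let $F_n(x)=P[K_n\le\mu_n+\sigma_nx]$ and $\tau(y)=\lfloor y\rfloor+1/2-y$. Apply \eqref{eq:edge2} with $k=\lfloor\mu_n+\sigma_nx\rfloor$, and expand $\Psi_n$ around $x$. Uniformly in $x\in\R$,
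\begin{equation}\label{eq:saw}
F_n(x)-\Phi(x)=\phi(x)\Big[\frac{\tau(\mu_n+\sigma_nx)}{\sigma_n}-\frac{\gamma_{3,n}}6(x^2-1)\Big]+O(\ell_n^2).
\end{equation}
We have $|\tau|\le1/2$, and both $\phi(x)$ and $\phi(x)|x^2-1|$ are maximal at $x=0$. This gives the upper estimate of $D_n$ in \eqref{eq:exact}. For the lower estimate, choose $x$ with $|x|\le1/\sigma_n$ such that $\mu_n+\sigma_nx$ is an integer. There the one-sided limits of $\tau$ are $1/2$ and $-1/2$, and we use the one that has the sign of $\gamma_{3,n}$. This proves \eqref{eq:exact}.

By \eqref{eq:exact}, \eqref{eq:ellDelta} and Lemma \ref{lem:equiv}, $D_n\le C\Delta_n$ if $\ell_n\le\ell_0$. If $\ell_n>\ell_0$, then $\Delta_n\ge c$ and the bound is trivial. \qed

\section{Proof of Theorem \ref{thm:main}: lower bound}\label{sec:lower}

We treat separately the case in which $\ell_n$ is small (Section \ref{sec:small}) and the case in which it is not (Section \ref{sec:large}). In both we use that, by Chebyshev's inequality,
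\begin{equation}\label{eq:atom}
D_n^*\ge\frac12\max_kP[K_n=k]\ge\frac3{8(4\sigma_n+1)}.
\end{equation}

\subsection{The case of small $\ell_n$}\label{sec:small}

Let $\ell_n\le\ell_1$, where $\ell_1\le\ell_0$ is a small absolute constant. Choose $u_0\in\R$ and $u_1>-1$ such that
\[
\sup_x|F_n(x)-\Phi(x+u_0+u_1x)|\le2D_n^*.
\]
Then $|\Phi(x+u_0+u_1x)-\Phi(x)|\le3D_n\le C\Delta_n$ for all $x$. Taking $x=0$ and $x=1$ shows that $|u_0|+|u_1|\le C\Delta_n$. So, for $|x|\le1$,
\[
\Phi(x+u_0+u_1x)=\Phi(x)+\phi(x)(u_0+u_1x)+O(\Delta_n^2).
\]
By \eqref{eq:edge2}, $F_n=\Psi_n+O(\sigma_n^{-1}+\ell_n^3)$. It follows that
\[
\sup_{|x|\le1}\Big|u_0+u_1x+\frac{\gamma_{3,n}}6H_2(x)+\frac{\gamma_{4,n}}{24}H_3(x)+\frac{\gamma_{3,n}^2}{72}H_5(x)\Big|\le C\big(D_n^*+\sigma_n^{-1}+\ell_n^3+\Delta_n^2\big).
\]
All norms on the polynomials of degree at most five are equivalent, so $|\gamma_{3,n}|+|\gamma_{4,n}|$ obeys the same bound. Now \eqref{eq:atom} gives $\sigma_n^{-1}\le CD_n^*$, and \eqref{eq:ellDelta} gives $\ell_n^3+\Delta_n^2\le5\ell_n\Delta_n$. By Lemma \ref{lem:equiv},
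\[
\Delta_n\le CD_n^*+C\ell_1\Delta_n.
\]
Hence $D_n^*\ge c\Delta_n$ if $\ell_1$ is small enough.

\subsection{The remaining case}\label{sec:large}

It is well known that $\log S_{\alpha,\theta}$ is infinitely divisible. We need bounds on its L\'evy measure that are uniform in the parameters. They are proved in Appendix \ref{app:A}.

\begin{lem}\label{lem:levy}
Let $\alpha>0$. For $\operatorname{Re}(r)>-A$,
\[
\log\E[S_{\alpha,\theta}^r]=r\,\E[\log S_{\alpha,\theta}]+\int_0^{+\infty}(e^{-rx}-1+rx)\,\nu(\ddr x),
\]
where $\nu(\ddr x)=\ba\,w(x)\,x^{-2}e^{-(A-1)x}\,\ddr x$ and $\max\{0,1-x/2\}\le w(x)\le1$.
\end{lem}

\begin{prp}\label{prp:nec}
If $D_n^*\to0$ along a sequence of triples $(n,\alpha,\theta)$, then $\sigma_n\to+\infty$ and $\delta\to0$.
\end{prp}

\begin{proof}
All limits are taken along the given sequence. By \eqref{eq:atom}, the largest atom of $K_n$ tends to $0$ and $\sigma_n\to+\infty$. Since $\delta=0$ when $\alpha=0$, we may assume $\alpha>0$. There are $x_0\in\R$ and $s>0$, depending on the triple, such that
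\begin{equation}\label{eq:hyp}
(X_n-x_0)/s\wto\mathcal N(0,1).
\end{equation}
Here $s\to+\infty$, because $X_n$ lives on a lattice of span one and its largest atom tends to $0$.

\medskip\noindent\emph{Step 1: $\log S_{\alpha,\theta}$ is asymptotically Gaussian.} Let $T=b_nM_\infty$, a constant multiple of $S_{\alpha,\theta}$. By \eqref{eq:rising} with $r=1,2$, given $\mathcal F_n$ the variable $T$ has mean $X_n$ and variance $V(X_n)$, where
\[
V(x)=Qx(x+1)-x^2=\frac{Q\,x(x_1-x)}{x_1},\qquad Q=\prod_{j\ge n}\frac{1+2a_j}{(1+a_j)^2},\qquad x_1=\frac Q{1-Q}.
\]
By \eqref{eq:prod}, $1/2\le Q<1$. Since $V(X_n)\ge0$, we have $0<X_n\le x_1$. The Gaussian law has unbounded support, so \eqref{eq:hyp} forces $x_0/s\to+\infty$ and $(x_1-x_0)/s\to+\infty$. Consequently $V(X_n)/V(x_0)\to1$ in probability.

Apply \eqref{eq:Z} to the chain started at time $n$ and observed at a time $N>n$, with argument $it\,b_n/b_N$, and let $N\to+\infty$. For real $|t|\le1/22$ we obtain
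\[
\Big|\E\big[e^{it(T-X_n)}\,\big|\,\mathcal F_n\big]-e^{-V(X_n)t^2/2}\Big|\le4V(X_n)|t|^3e^{-V(X_n)t^2/3}\le C|t|.
\]
Let $s_*^2=s^2+V(x_0)$, so that $s_*\to+\infty$. For fixed $\xi\in\R$, the last bound and \eqref{eq:hyp} give
\[
\E\big[e^{i\xi(T-x_0)/s_*}\big]=\E\big[e^{i\xi(X_n-x_0)/s_*}\big]\,e^{-\xi^2V(x_0)/(2s_*^2)}+o(1)=e^{-\xi^2/2}+o(1).
\]
Thus $(T-x_0)/s_*\wto\mathcal N(0,1)$. Since $T>0$, the ratio $\varsigma=s_*/x_0$ tends to $0$. Therefore $\varsigma^{-1}\log(T/x_0)\wto\mathcal N(0,1)$.

\medskip\noindent\emph{Step 2: $\delta\to0$.} Take the moduli of the characteristic functions in Step 1. By Lemma \ref{lem:levy}, locally uniformly in $\xi$,
\[
J(\xi):=\int_0^{+\infty}\big(1-\cos(\xi x/\varsigma)\big)\nu(\ddr x)\to\frac{\xi^2}2.
\]
Hence $4J(\xi)-J(2\xi)=2\int(1-\cos(\xi x/\varsigma))^2\nu(\ddr x)\to0$, uniformly in $\xi\in[0,1]$. As $\int_0^1(1-\cos\xi y)^2\ddr\xi\ge c$ for $y\ge1$, we get $\nu([\varsigma,+\infty))\to0$.

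The upper bound on $w$ now gives, for each $\xi>0$,
\[
J(\xi)\le o(1)+e^\varsigma\ba\int_0^{+\infty}\frac{1-\cos(\xi x/\varsigma)}{x^2}\,\ddr x=o(1)+\frac\pi2\,e^\varsigma\,\xi\,\frac{\ba}\varsigma.
\]
So $\liminf\ba/\varsigma\ge\xi/\pi$ for every $\xi>0$, that is, $\ba/\varsigma\to+\infty$. The lower bound on $w$ gives
\[
\frac{\ba}{2\varsigma}(1-\varsigma)e^{-2A\varsigma}\le\nu([\varsigma,2\varsigma])\to0,
\]
so $A\varsigma\to+\infty$. We conclude that $1/\delta=(\ba/\varsigma)(A\varsigma)\to+\infty$.
\end{proof}

By Proposition \ref{prp:nec}, the infimum of $D_n^*$ over all triples with $\ell_n>\ell_1$ is positive. Since $\Delta_n\le1$, this completes the proof of \eqref{eq:main}. Part ii) follows from \eqref{eq:main}, because weak convergence to $\mathcal N(0,1)$ is equivalent to convergence in the Kolmogorov distance. Theorem \ref{thm:main} is proved. \qed

\section{Proofs of the corollaries}\label{sec:cor}

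In this section the implied constants may depend on $\alpha$ and $\lambda$.

\subsection{Proof of Corollary \ref{cor:linear}}

We claim that
\begin{equation}\label{eq:three}
\mu_n=n\mathfrak m_{\alpha,\lambda}+\mathfrak b+O(1/n),\qquad\sigma_n^2=n\mathfrak s^2_{\alpha,\lambda}+O(1),\qquad\kappa_{3,n}=n\mathfrak t+O(1).
\end{equation}
For $\alpha=0$, these cumulants are the sums over $0\le j<n$ of $p_j$, $p_j(1-p_j)$ and $p_j(1-p_j)(1-2p_j)$, where $p_j=\lambda/(\lambda+j/n)$. So \eqref{eq:three} follows from the Euler--Maclaurin formula.

For $\alpha>0$, \eqref{eq:rising} gives $R_r:=\E[[X_n]_{(r)}]=[A]_{(r)}\prod_{j=1}^{n-1}(1+ra_j)$. The expansion $\Gamma(z+\alpha)/\Gamma(z)=z^\alpha[1-\alpha\ba/(2z)+O(z^{-2})]$ of \citet{TE51} yields
\[
R_1=\frac\theta\alpha\,\frac{\Gamma(\theta+n+\alpha)\Gamma(\theta)}{\Gamma(\theta+n)\Gamma(\theta+\alpha)}=\frac\theta\alpha\beta^\alpha+\mathfrak b+O(1/n),
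\]
which is the claim for $\mu_n=R_1-\theta/\alpha$. Define $x$ and $y$ by $R_2=R_1^2(1+x)$ and $R_3=R_1^3(1+x)^3(1+y)$. Taking logarithms and comparing sums with integrals,
\begin{align*}
x&=\frac1A-\sum_{j<n}a_j^2+O(n^{-2})=\frac{\alpha e_1}\theta+O(n^{-2}),\\
y&=-\frac1{A^2}+2\sum_{j<n}a_j^3+O(n^{-3})=-\frac{\alpha^2e_2}{\theta^2}+O(n^{-3}).
\end{align*}
The other two claims in \eqref{eq:three} follow from the identities $\sigma_n^2+R_1=R_1^2x$ and
\[
\kappa_{3,n}+3\sigma_n^2+2R_1=R_3-3R_2R_1+2R_1^3=R_1^3\big[3x^2+x^3+y(1+x)^3\big].
\]

Now $\ell_n\asymp n^{-1/2}$. Write $\mathfrak m$ and $\mathfrak s$ for $\mathfrak m_{\alpha,\lambda}$ and $\mathfrak s_{\alpha,\lambda}$. By \eqref{eq:three}, $G_n(x)=F_n(x')$ with $x'=x-\mathfrak b/(\mathfrak s\sqrt n)+O((1+|x|)/n)$. So \eqref{eq:saw} gives, uniformly in $x$,
\[
G_n(x)-\Phi(x)=\frac{\phi(x)}{\mathfrak s\sqrt n}\Big[\tau(n\mathfrak m+\mathfrak s\sqrt n\,x)-\mathfrak b-\frac{\mathfrak t\,(x^2-1)}{6\mathfrak s^2}\Big]+O\Big(\frac1n\Big).
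\]
Within distance $O(n^{-1/2})$ of any point, the term with $\tau$ has one-sided limits $1/2$ and $-1/2$. Taking the supremum over $x$ completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:fixed}}

By Theorem \ref{thm:main}, a CLT requires $\delta\to0$, that is, $\theta\to+\infty$. So let $\theta\ge1$. Then $\delta\asymp1/\theta$, $b_j\asymp(1+j/\theta)^\alpha$ and $p_j=Aa_jb_j\asymp(1+j/\theta)^{\alpha-1}$. Also $1-p_j\asymp j/(\theta+j)$, by \eqref{eq:elem} and $P_j\ge\theta/(\theta+j)$. From \eqref{eq:var} and \eqref{eq:prod},
\[
\sigma_n^2\asymp\Big(1+\frac n\theta\Big)^{2\alpha}\sum_{j=1}^{n-1}\frac j\theta\Big(1+\frac j\theta\Big)^{-2-\alpha}\asymp
\begin{cases}\theta\,(n/\theta)^{2\alpha}&\text{for }\theta\le n,\\ n^2/\theta&\text{for }\theta\ge n.\end{cases}
\]
Substitution in Theorem \ref{thm:main} gives all the assertions. \qed

\begin{remark}\label{rem:tsu}
Fix $\alpha\in(0,1)$, and let $\theta\to+\infty$ with $\theta/n\to0$. Then $b_n=(1+n/\theta)^\alpha(1+O(1/\theta))\to+\infty$ and $\mu_n=A(b_n-1)+1$. Moreover $\sigma_n^2\sim b_n^2/\delta$ by Proposition \ref{prp:low}. Hence
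\[
\sqrt\theta\,\Big(\frac{\alpha K_n}{\theta[(1+n/\theta)^\alpha-1]}-1\Big)\wto\mathcal N\big(0,\alpha(1-\alpha)\big).
\]
This is the limit law asked for in the concluding section of \citet{Tsu20}, without the additional growth conditions considered there.
\end{remark}

\section{Discussion}\label{sec:disc}

Theorem \ref{thm:main} describes when $K_n$ is approximately Gaussian, and how closely, over the whole parameter space of the Ewens--Pitman model. We have not computed the absolute constants in \eqref{eq:main}. The lower constant is not effective when $\ell_n$ is bounded away from zero, because Proposition \ref{prp:nec} is a qualitative statement.

Proposition \ref{prp:cum} holds for the chain started from any state. So the Berry--Esseen and concentration bounds of Remark \ref{rem:bern} also hold, with tildes, for the conditional law of $K_n-K_m$ given $K_m$. This is the posterior law of the number of unseen species, an application suggested by \citet{CDF24}. A matching lower bound for that law, and optimal rates in the multivariate CLT of \citet{BCDF26}, are not addressed here.

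\appendix
\section*{Appendices}
\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{subsection}{0}
\renewcommand{\thethm}{\Alph{subsection}.\arabic{thm}}
\setcounter{thm}{0}

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\subsection{Technical results on the Mittag-Leffler limit}\label{app:A}

\subsubsection{Proof of Lemma \ref{lem:levy}}

The trigamma function at $1+y$ equals $\int_0^{+\infty}xe^{-yx}(e^x-1)^{-1}\ddr x$ for $\operatorname{Re}(y)>-1$. Hence \eqref{eq:ML} gives
\[
\frac{\ddr^2}{\ddr r^2}\log\E[S_{\alpha,\theta}^r]=\int_0^{+\infty}xe^{-(A-1+r)x}\Big[\frac1{e^x-1}-\frac1{e^{x/\alpha}-1}\Big]\ddr x.
\]
The function $f(y)=y^2/(4\sinh^2(y/2))$ decreases from $1$ to $0$ on $(0,+\infty)$. The bracket equals
\[
\int_x^{x/\alpha}\frac{f(y)}{y^2}\,\ddr y=\frac{\ba\,w(x)}x,\qquad\text{where}\quad w(x)=\frac1{\ba}\int_\alpha^1f(x/u)\,\ddr u.
\]
Integrating twice in $r$ gives the stated formula, and clearly $0\le w\le1$. Since $u\mapsto1-f(x/u)$ is nonnegative and decreasing, its average over $[\alpha,1]$ is at most its average over $[0,1]$. Therefore
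\[
1-w(x)\le x\int_0^{+\infty}\frac{1-f(y)}{y^2}\,\ddr y=x\Big[\frac1{e^y-1}-\frac1y\Big]_{y=0}^{y=+\infty}=\frac x2.\tag*{\qed}
\]

\subsubsection{Proof of Proposition \ref{prp:low}}

Here $A\ge1/\delta\ge2$ and $a_j\le1/2$. For $r\ge2$, let $k_{r,j}=\kappa_{r,j}/b_j^r$ be the $r$-th cumulant of $M_j$. As $j\to+\infty$ it converges to the $r$-th cumulant $k_{r,\infty}$ of $M_\infty$.

\medskip\noindent\emph{Step 1: the limits.} Let $Y=M_\infty/A$. By Lemma \ref{lem:levy}, for $r=2,3,4$ the $r$-th forward difference at $0$ of $z\mapsto\log\E[Y^z]$ is
\[
d_r=\int_0^{+\infty}(e^{-x}-1)^r\nu(\ddr x)=(-1)^r\,\ba\,A^{1-r}\big[(r-2)!+O(1/A)\big],
\]
because $(1-e^{-x})^rw(x)=x^r(1+O(x))$ uniformly in $x>0$. The numbers $f_r=e^{d_r}-1$ satisfy the same estimate as $d_r$. Since $\E[Y]=1$, Newton's formula gives
\[
\E[Y^2]=1+f_2,\qquad\E[Y^3]=(1+f_2)^3(1+f_3),\qquad\E[Y^4]=(1+f_2)^6(1+f_3)^4(1+f_4).
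\]
So the second cumulant of $Y$ is $f_2$, and the third and fourth are
\begin{align*}
\E[Y^3]-3\E[Y^2]+2&=3f_2^2+f_3+O(\ba A^{-3}),\\
\E[Y^4]-4\E[Y^3]-3\E[Y^2]^2+12\E[Y^2]-6&=16f_2^3+12f_2f_3+f_4+O(\ba A^{-4}).
\end{align*}
Note that $3\ba-1=2-3\alpha$ and $16\ba^2-12\ba+2=(2-4\alpha)(3-4\alpha)$. Multiplying the $r$-th cumulant of $Y$ by $\delta A^r=A^{r-1}/\ba$, we obtain
\begin{equation}\label{eq:limits}
\begin{gathered}
\delta k_{2,\infty}=1+O(\delta),\qquad\delta k_{3,\infty}=2-3\alpha+O(\delta),\\
\delta k_{4,\infty}=(2-4\alpha)(3-4\alpha)+O(\delta).
\end{gathered}
\end{equation}

\noindent\emph{Step 2: the increments.} Write $a=a_j$, $p=p_j$ and $\kappa_r=\kappa_{r,j}$. The coefficients of $t^3$ and $t^4$ in \eqref{eq:cgf} give
\begin{align*}
\kappa_{3,j+1}&=(1+3a)\kappa_3+3a(1-2p)\kappa_2+p(1-p)(1-2p),\\
\kappa_{4,j+1}&=(1+4a)\kappa_4+6a(1-2p)\kappa_3+(1-6p+6p^2)\big[4a\kappa_2+p(1-p)\big]-12a^2\kappa_2^2.
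\end{align*}
As $(M_j)$ is a martingale, $k_{2,j}\le k_{2,\infty}\le C/\delta$. By Proposition \ref{prp:cum}, also $|k_{3,j}|+|k_{4,j}|\le C/\delta$. We further have $(1+ra)/(1+a)^r=1+O(a^2)$, and $a\kappa_2\le b_j$ by \eqref{eq:apriori}. Finally $a\le1/b_j$, because $Aab_j=p\le1$. These facts and \eqref{eq:var} yield
\begin{align*}
|k_{2,j+1}-k_{2,j}|&\le\frac{Ca_j}{\delta b_j}+\frac{p_j(1-p_j)}{b_j^2},\\
|k_{r,j+1}-k_{r,j}|&\le\frac{Ca_j}{\delta b_j}+\frac{Cp_j(1-p_j)}{b_j^3}\qquad(r=3,4).
\end{align*}
Next, $1-p_j\le C\ba\sqrt{b_j}$. This is trivial for $\alpha\le1/2$. For $\alpha>1/2$, the identity $p_j=\prod_{i=1}^j(1-\ba/(\theta+i))$ gives
\[
1-p_j\le2\ba\sum_{i=1}^ja_i\le4\ba\log b_{j+1}\le4\ba\log(2b_j).
\]
Therefore $p_j(1-p_j)\le Ca_jb_j^{3/2}/\delta$. It follows that
\[
\delta|k_{r,j+1}-k_{r,j}|\le Ca_jb_j^{-s}\le C\big(b_j^{-s}-b_{j+1}^{-s}\big),
\]
with $s=1/2$ for $r=2$ and $s=1$ for $r=3,4$. Summing over $j\ge n$ and using \eqref{eq:limits} completes the proof. \qed

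\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\subsection{Technical results on the characteristic function}\label{app:B}

\subsubsection{Two lemmas}

Set $\omega=(1-\cos(1/44))/2$, and define $\eta>0$ by $2(e^{8\eta}-1)=\omega$. For $0<|t|\le\pi$, let
\[
B(t)=\max\Big\{e^\eta,\frac1{22|t|}\Big\}.
\]

\begin{lem}\label{lem:window}
For the chain started at time $m\le n$ from any state, if $0<|t|\le\pi$ and $\tilde b_n\le B(t)$, then $|\tilde\E[e^{itK_n}]|\le\exp\{-ct^2\tilde\sigma_n^2\}$.
\end{lem}

\begin{proof}
If $\tilde b_n\le1/(22|t|)$, this follows from \eqref{eq:Z}. Otherwise $\tilde b_n\le e^\eta\le2$ and $|t|\ge1/44$. Consider the entire functions
\[
N_j(z)=\tilde\E\big[e^{itK_j+z(K_j-\tilde\mu_j)}\big].
\]
Write $p=\tilde p_j$. Since $P_j=p+a_j(K_j-\tilde\mu_j)$ and $\tilde\mu_{j+1}=\tilde\mu_j+p$,
\[
N_{j+1}=U_jN_j+a_j\big(e^{it+(1-p)z}-e^{-pz}\big)N_j',\qquad U_j(z)=(1-p)e^{-pz}+p\,e^{it+(1-p)z}.
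\]
Let $\rho\le8\eta$. The factor in parentheses has norm at most $2e^\rho\le3$. Moreover $|U_j(0)|^2=1-2p(1-p)(1-\cos t)$, so $|U_j(0)|\le1-2\omega p(1-p)$. By convexity of the exponential,
\[
\|U_j\|_\rho\le|U_j(0)|+2p(1-p)(e^\rho-1)\le h_j:=1-\omega p(1-p).
\]
Since $h_j\ge3/4$, \eqref{eq:shrink} gives
\[
\|N_{j+1}\|_\rho\le h_j\big(\|N_j\|_\rho+4a_j\|N_j'\|_\rho\big)\le h_j\|N_j\|_{\rho+4a_j}.
\]
We have $4\sum_{j=m}^{n-1}a_j\le8\log\tilde b_n\le8\eta$. So we may iterate this inequality backwards, starting from $\|N_n\|_0=|N_n(0)|$. As $N_m$ is a constant of modulus one,
\[
|N_n(0)|\le\prod_{j=m}^{n-1}h_j\le\exp\Big\{-\omega\sum_{j=m}^{n-1}\tilde p_j(1-\tilde p_j)\Big\}.
\]
By \eqref{eq:var}, the last sum is at least $\tilde\sigma_n^2/\tilde b_n^2\ge\tilde\sigma_n^2/4$. Since $|t|\le\pi$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:laplace}
If $\alpha>0$, then $\E[e^{-uM_m}]\le(1+u)^{-A}$ for all $u\ge0$ and $m\ge1$.
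\end{lem}

\begin{proof}
Let $s_j=(1+u/b_j)^{-1}$ and $s=s_{j+1}$. Then
\[
\E[s^{X_{j+1}}\,|\,\mathcal F_j]=s^{X_j}\big(1-(1-s)a_jX_j\big)\le\big(se^{-(1-s)a_j}\big)^{X_j}\le s_j^{X_j},
\]
because $s^{-1}e^{(1-s)a_j}\ge s^{-1}+(s^{-1}-1)a_j=s_j^{-1}$. Hence
\[
\E[e^{-uM_m}]\le\E[s_m^{X_m}]\le s_1^A=(1+u)^{-A}.\qedhere
\]
\end{proof}

\subsubsection{Proof of Proposition \ref{prp:high}}

The integral in the statement equals
\[
\mathcal I=\sigma_n\int_{1/(22b_n)\le|t|\le\pi}\big|\E[e^{itK_n}]\big|\,\ddr t.
\]
If $b_n\le e^\eta$, Lemma \ref{lem:window} with $m=1$ gives $\mathcal I\le C\sigma_ne^{-c\sigma_n^2}\le C\ell_n^3$.

Assume now $b_n>e^\eta$, so that $\alpha>0$, and fix $t$ with $1/(22b_n)\le|t|\le\pi$. Then $B(t)\le b_n$. Let $m$ be the least index with $b_n/b_m\le B(t)$. Since $a_j\le\delta$ for all $j$,
\begin{equation}\label{eq:window}
\frac{B(t)}{1+\delta}\le\frac{b_n}{b_m}\le B(t).
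\end{equation}
We condition on $K_m$ and bound $\tilde\sigma_n^2$ from below. For $m\le j\le n$, let $y_j=1-b_m/b_j$. We have $\tilde p_j=a_jb_jM_m$. By the two inequalities in \eqref{eq:elem},
\[
1-\tilde p_j\ge\frac{\ba\,j}{\theta+j}\ge\ba\Big(1-\frac1{b_j}\Big)\ge\ba\,y_j.
\]
Now use \eqref{eq:var} and \eqref{eq:prod}, together with $b_{j+1}\le2b_j$ and $a_j/b_{j+1}=(y_{j+1}-y_j)/b_m$. We obtain
\[
\tilde\sigma_n^2\ge\frac12\sum_{j=m}^{n-1}\frac{b_n^2}{b_{j+1}^2}\,\tilde p_j(1-\tilde p_j)\ge\frac{\ba M_m}4\,\frac{b_n^2}{b_m}\sum_{j=m}^{n-1}y_j(y_{j+1}-y_j).
\]
The $y_j$ increase from $y_m=0$ by steps of size at most $\delta$, so the last sum is at least $y_n(y_n-\delta)/2$. By \eqref{eq:window}, $y_n\ge1-(1+\delta)e^{-\eta}$. Hence the sum is at least $c$ if $\ell_0$ is small enough. Again by \eqref{eq:window}, $b_n/b_m\ge1/(44|t|)$. Therefore
\[
t^2\tilde\sigma_n^2\ge c\,\ba\,b_n|t|\,M_m.
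\]
Lemmas \ref{lem:window} and \ref{lem:laplace}, and the inequality $(1+x)^{\ba}\le1+\ba x$ for $x\ge0$, now give
\[
\big|\E[e^{itK_n}]\big|\le\E\big[e^{-c\ba b_n|t|M_m}\big]\le(1+c\,\ba\,b_n|t|)^{-A}\le(1+c\,b_n|t|)^{-1/\delta}.
\]
Integrating over $|t|\ge1/(22b_n)$ yields $\mathcal I\le C(\sigma_n/b_n)e^{-c/\delta}$. By Proposition \ref{prp:low}, $\sigma_n/b_n\le C\delta^{-1/2}$. Hence $\mathcal I\le C\delta^{3/2}\le C\ell_n^3$. \qed

\begin{thebibliography}{99}

\bibitem[Bercu et al.(2026)]{BCDF26}
\textsc{Bercu, B., Contardi, C., Dolera, E. and Favaro, S.} (2026). A central limit theorem for the Ewens--Pitman random partition in the large-$\theta$ regime via a martingale approach. \textit{Preprint arXiv:2601.18935}.

\bibitem[Bercu and Favaro(2024)]{BF24}
\textsc{Bercu, B. and Favaro, S.} (2024). A martingale approach to Gaussian fluctuations and laws of iterated logarithm for Ewens--Pitman model. \textit{Preprint arXiv:2404.07694}.

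\bibitem[Contardi et al.(2024)]{CDF24}
\textsc{Contardi, C., Dolera, E. and Favaro, S.} (2024). Laws of large numbers and central limit theorem for Ewens--Pitman model. \textit{Preprint arXiv:2412.11493}.

\bibitem[Dean(2022)]{Dea22}
\textsc{Dean, C.B.C.} (2022). Functional limit theorems for P\'olya urns with growing initial compositions. \textit{Preprint arXiv:2206.05138}.

\bibitem[Dolera and Favaro(2020)]{DF20}
\textsc{Dolera, E. and Favaro, S.} (2020). A Berry--Esseen theorem for Pitman's $\alpha$-diversity. \textit{The Annals of Applied Probability} \textbf{30}, 847--869.

\bibitem[Esseen(1945)]{Ess45}
\textsc{Esseen, C.-G.} (1945). Fourier analysis of distribution functions. \textit{Acta Mathematica} \textbf{77}, 1--125.

\bibitem[Esseen(1956)]{Ess56}
\textsc{Esseen, C.-G.} (1956). A moment inequality with an application to the central limit theorem. \textit{Skandinavisk Aktuarietidskrift} \textbf{39}, 160--170.

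\bibitem[Ewens(1972)]{Ewe72}
\textsc{Ewens, W.J.} (1972). The sampling theory of selectively neutral alleles. \textit{Theoretical Population Biology} \textbf{3}, 87--112.

\bibitem[Feng(2007)]{Fen07}
\textsc{Feng, S.} (2007). Large deviations associated with Poisson--Dirichlet distribution and Ewens sampling formula. \textit{The Annals of Applied Probability} \textbf{17}, 1570--1595.

\bibitem[Kabluchko et al.(2016)]{KMS16}
\textsc{Kabluchko, Z., Marynych, A. and Sulzbach, H.} (2016). Mode and Edgeworth expansion for the Ewens distribution and the Stirling numbers. \textit{Journal of Integer Sequences} \textbf{19}.

\bibitem[Petrov(1975)]{Pet75}
\textsc{Petrov, V.V.} (1975). \textit{Sums of independent random variables}. Springer.

\bibitem[Pitman(1995)]{Pit95}
\textsc{Pitman, J.} (1995). Exchangeable and partially exchangeable random partitions. \textit{Probability Theory and Related Fields} \textbf{102}, 145--158.

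\bibitem[Pitman(2006)]{Pit06}
\textsc{Pitman, J.} (2006). \textit{Combinatorial stochastic processes}. Lecture Notes in Mathematics 1875, Springer.

\bibitem[Ribeiro(2025)]{Rib25}
\textsc{Ribeiro, R.} (2025). A martingale approach to large-$\theta$ Ewens--Pitman model. \textit{Preprint arXiv:2503.19892}.

\bibitem[Saulis and Statulevi\v{c}ius(1991)]{SS91}
\textsc{Saulis, L. and Statulevi\v{c}ius, V.A.} (1991). \textit{Limit theorems for large deviations}. Kluwer.

\bibitem[Tricomi and Erd\'elyi(1951)]{TE51}
\textsc{Tricomi, F.G. and Erd\'elyi, A.} (1951). The asymptotic expansion of a ratio of Gamma functions. \textit{Pacific Journal of Mathematics} \textbf{1}, 133--142.

\bibitem[Tsukuda(2017)]{Tsu17}
\textsc{Tsukuda, K.} (2017). Estimating the large mutation parameter of the Ewens sampling formula. \textit{Journal of Applied Probability} \textbf{54}, 42--54.

\bibitem[Tsukuda(2019)]{Tsu19}
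\textsc{Tsukuda, K.} (2019). Error bounds for the normal approximation to the length of a Ewens partition. \textit{Preprint arXiv:1904.01729}.

\bibitem[Tsukuda(2020)]{Tsu20}
\textsc{Tsukuda, K.} (2020). Evaluating moments of length of Pitman partition. \textit{Preprint arXiv:2008.12472}.

\end{thebibliography}
\end{document}
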